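# A short proof of flip connectivity on the flat torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortés, Grima, Hurtado, Márquez, Santos and Valenzuela stated that the graph of triangulations of a polygon on the flat torus is empty or connected. We prove this in half a page, by one extremal choice and one greedy procedure. The proof covers the cylinder as well, gives a quadratic bound on the number of flips, and avoids a false lemma in the original argument. A second, independent proof extends the theorem to point sets.

## 1. Background and results

We use the terminology of [2], and the numbering of its arXiv version.

- A *segment* on a surface is a geodesic that is the unique shortest path between its ends.
- A *triangulation* is a finite edge-to-edge family of triangles whose sides are segments. Its *region* is their union.
- A *flip* replaces the common side of two triangles by the other diagonal of their union, provided the result is a triangulation.
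- A *polygon* is a closed disc bounded by finitely many geodesic arcs. Its triangulations use exactly its vertices.
- A *flat torus* is the quotient of the plane by two orthogonal translations.

Collinear vertices are allowed. The main positive result of [2] (Theorem 4.8 for the torus, Theorem 4.2 for the cylinder) is the connectivity assertion below.

**Theorem 1.** *Any two triangulations of an $n$-gon on a flat torus or flat cylinder are connected by at most $(n-2)(n-3)$ flips.*

**Previous work.** Flip connectivity in the plane goes back to Lawson [6]; see [4] for polygonal domains. Planar polygons can require $\Omega(n^2)$ flips [5]. Connectivity on flat surfaces is known when edges may be arbitrary geodesics [3, 7]. That does not give Theorem 1, where long edges are forbidden: forbidding even one edge can disconnect a flip graph [1].

The only earlier argument for Theorem 1 that I know is the one in [2]. It shows that cylinder polygons are triangulable, proves the cylinder case by an induction on two ears, and reduces the torus to the cylinder through three more lemmas. One of these lemmas is false (see the end of Section 3). The bound given there is $O(2^n)$ flips on the cylinder.

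**What is new.** Our proof needs no separate cylinder case, no triangulability lemma and no ears. It uses no earlier theorem about flips. We keep one idea, that of lowering the degree of an extreme vertex, from [6] and [2, Lemma 4.7]. The quadratic bound is new. Its order is optimal, since the examples of [5] can be shrunk to fit on either surface.

Section 4 proves a stronger connectivity statement by a different argument.

**Theorem 2.** *On a flat torus or flat cylinder, any two triangulations with the same vertices and the same region are connected by flips.*

Both hypotheses are necessary, since flips preserve the vertices and the region. The cylinder case contains [2, Theorem 4.3]. The case where the region is the whole torus is the point-set conjecture of [2, §4.2].

Section 5 gives a complete proof of the negative theorem of [2], so that both sides of that paper's main conclusion are covered. The claim of greater simplicity concerns Theorem 1.

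## 2. Passing to the plane

Lift everything to the plane, and rescale the axes so that each period is $2$. On the cylinder, also rescale the non-periodic direction so that the vertices span less than $1$ in that direction.

The *width* and *height* of a set are its extents in $x$ and $y$. Call the set *small* if both are less than $1$. A straight arc represents a segment exactly when it is small. So every triangle is small, and an edge can be flipped whenever its two triangles form a small, strictly convex quadrilateral.

We may assume that no two lifted vertices share an $x$- or $y$-coordinate. To arrange this, enlarge the picture by a factor slightly above $1$, then rotate it by a much smaller generic angle. The differences of lifted vertices form a locally finite set, so this does not change which pairs of vertices are small.

**Observation.** Suppose two triangles share the edge $vw$, and $w$ is the leftmost or rightmost point of their quadrilateral. Then the angle at $w$ is less than $\pi$. Moreover, the quadrilateral has width less than $1$, because $w$ is adjacent to the other three vertices. The same holds for highest or lowest points and height.

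## 3. Proof of Theorem 1

The polygon lifts to a simple planar polygon $P$. Write $\operatorname{box}(\cdot)$ for the smallest closed axis-parallel rectangle containing the given points.

**Step 1: choose a vertex.** Fix a triangulation of $P$. A *piece with base $ab$* is either of the two parts into which a diagonal $ab$ of this triangulation cuts $P$. We also count $P$ itself as a piece, with any side as base.

Among the pieces not contained in the box of their base, choose a piece $Q$ with fewest triangles. Such pieces exist: take $P$ with a base that avoids its highest vertex.

Let $abu$ be the triangle of $Q$ on its base $ab$. By minimality, the rest of $Q$ lies in $\operatorname{box}(a,u)\cup\operatorname{box}(u,b)$. Hence $Q$ lies in the small rectangle $\operatorname{box}(a,b,u)$, and $u\notin\operatorname{box}(a,b)$. After reflecting or exchanging the axes, $u$ is higher than $a$ and $b$, so it is the highest point of $Q$. Since $Q$ contains the whole corner of $P$ at $u$, including both sides, we have:

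> $(*)$ The corner of $P$ at $u$ lies below $u$ and has angle less than $\pi$. The vertex $u$ and its two neighbours on $\partial P$ form a small set.

**Step 2: flip greedily.** Start from *any* triangulation of $P$, and flip edges at $u$ for as long as possible. Each flip lowers the degree of $u$, so there are at most $n-3$ flips. Let $v_0,\dots,v_k$ be the final neighbours of $u$ in order, and let $F$ be the fan of triangles at $u$.

By $(*)$, $u$ is the highest point of $F$, so $F$ has height less than $1$. If some $v_i$ with $0<i<k$ were the leftmost or rightmost point of $F$, the Observation would let us flip $uv_i$. So $F$ has the same width as $\{u,v_0,v_k\}$, and $F$ is small by $(*)$. Since no edge $uv_i$ can be flipped, the angle of $F$ at $v_i$ is at least $\pi$ for $0<i<k$.

This determines the fan. Let $A$ be the wedge spanned by the two sides of $P$ at $u$, and let $X$ be the set of vertices of $P$ in $A\setminus\{u\}$. The chain $v_0\dots v_k$ cuts $A$ into $F$ and a closed unbounded part, which is convex by the angle condition. That part contains $X$, hence $\operatorname{conv}X$, which in turn contains the chain. So the chain is the part of the boundary of $\operatorname{conv}X$ visible from $u$, and the $v_i$ are the points of $X$ on it. This does not depend on the starting triangulation.

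**Step 3: induct.** Let $m=n-3$ be the number of diagonals. The case $m=0$ is trivial. Otherwise, Step 2 gives any two triangulations a common fan, hence a common diagonal, after at most $2m$ flips in total. Cut along that diagonal. The two parts have $m_1+m_2=m-1$ diagonals, so by induction the total number of flips is at most
$$2m+m_1(m_1+1)+m_2(m_2+1)\le m(m+1)=(n-2)(n-3).\qquad\blacksquare$$

**Remark.** Lemma 4.6 of [2] asserts that every triangulable polygon has a triangulation with an ear at an *extreme* vertex. This means a convex vertex whose two sides both go up, both down, both left or both right. The pentagon
$$(0,0),\ (3,1),\ (4,3),\ (6,4),\ (7,7),$$
shrunk until it is small, is a counterexample. Its only extreme vertices are $(0,0)$ and $(7,7)$. The chords that would cut them off both pass below the reflex vertex $(4,3)$ and leave the polygon. Step 2 needs only a canonical fan, which need not be an ear.

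## 4. Proof of Theorem 2

Let $R$ be the lifted region. Each flip is performed simultaneously on all translates by periods. Every nonzero period has a coordinate of absolute value at least $2$, also after the perturbation in Section 2. Thus two different translates of a small set cannot both meet another small set.

The following lemma adapts the standard way of forcing an edge into a planar triangulation by flipping the edges that cross it (cf. [4]).

**Lemma.** *Let $ab$ be an edge of a triangulation and $p$ a vertex. Suppose that the triangle $abp$ is small, and that a vertical segment $s\subset R$ joins $p$ to an interior point of $ab$. Then flips can make the triangle on $ab$ that faces $p$ lie inside $abp$. These flips keep $ab$ and the triangle, if any, on its other side. Each new edge is narrower than some edge present before that flip.*

*Proof.* Let $W$ be the set of vertices of the triangles that meet the interior of $s$. It consists of $a,b,p$ and the ends of the edges crossing $s$. We induct on $|W|$. If $W\subset abp$, we are done.

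Otherwise $\operatorname{conv}W$ has a corner $v\notin\{a,b,p\}$. Take $v$ to be the highest or lowest point of $W$ if possible. If this is impossible, then $W$ has the height of $abp$, which is less than $1$.

Say $v$ lies to the right of $s$. Among the edges $vw$ that cross $s$, take the one with $w$ leftmost, and let $Q$ be its quadrilateral. The vertices of $Q$ belong to $W$. Any of them lying to the left of $s$ is joined to $v$ by an edge crossing $s$, so $w$ is the leftmost point of $Q$.

By the Observation, $Q$ is strictly convex at $w$ and has width less than $1$. By the choice of $v$ and the Observation, it is strictly convex at $v$ and has height less than $1$. Flip $vw$. The new edge is narrower than one of the two sides of $Q$ at $w$. No other translate of $Q$ meets $s$, so the translated flips affect no triangle that meets $s$.

The set $W$ has not grown, and one fewer edge at $v$ crosses $s$. Repeat with the same $v$ until it leaves $W$, and apply induction. ∎

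*Proof of Theorem 2.* Take a counterexample $T,T'$ with fewest triangles. No sequences of flips can give them a common triangle, since deleting it from both would leave a smaller counterexample.

Choose each of $T,T'$ within its flip component so that its list of edge widths, in decreasing order, is lexicographically least. Let $ab$ be a widest edge of either triangulation, say of $T$, with $x_a<x_b$.

**Case 1: $ab$ is also an edge of $T'$.** Let $abc$ be a triangle of $T$. As $ab$ is widest, $x_a<x_c<x_b$. Apply the Lemma to $T'$ with $p=c$. It produces a triangle inside $abc$, which must be $abc$ itself. This is a common triangle, a contradiction.

**Case 2: $ab$ is not an edge of $T'$.** Edges on $\partial R$ belong to both triangulations, so $T$ has a triangle $abc$ above $ab$ and a triangle $abd$ below it. Both $c$ and $d$ lie in the slab $x_a<x<x_b$.

Some edge of $T'$ that crosses $ab$ also lies in this slab. To see this, list $a$, then the edges of $T'$ crossing $ab$ in order, then $b$. Consecutive items lie in a common triangle of $T'$. No triangle of $T'$ meets both $x\le x_a$ and $x\ge x_b$: since $ab$ is widest and $x$-coordinates are distinct, it would have $ab$ as a side. So the item after the last one that meets $x\le x_a$ lies in the slab. It is an edge $pq$, say with $p$ above $ab$.

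Let $p^*$ be the lower of $p,c$, and let $q^*$ be the higher of $q,d$. Then
$$K=\operatorname{conv}\{a,b,p^*,q^*\}$$
is small. Indeed, it has the width of $ab$. Its top is $a$, $b$ or $p^*$, and its bottom is $a$, $b$ or $q^*$. So its height is at most that of one of $abc$, $abd$, $pq$.

We now flip $T$ until the triangle above $ab$ lies in $K$. If $p^*=c$, it already does. Otherwise let $o=ab\cap pq$, and let $\tau\subset K$ be the triangle bounded by $ab$, $pq$ and the vertical line through $p$. Among the vertices of $T$ in $\tau$, let $p'$ be horizontally nearest to $o$. Let $\tau'$ be the part of $\tau$ between $o$ and the vertical line through $p'$.

Edges on $\partial R$ cross neither $ab$ nor $pq$, and have no end in the interior of $\tau'$. They therefore miss that interior, so $\tau'\subset R$. The Lemma applies to $p'$ and gives a triangle inside $abp'\subset K$.

Do the same below $ab$. Both triangles on $ab$ now lie in the small set $K$, whose leftmost and rightmost points are $a$ and $b$. So $ab$ can be flipped. We have removed $ab$ while creating only narrower edges, contrary to the choice of $T$. ∎

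## 5. The negative theorem

**Theorem 3** ([2, Theorem 3.2]). *Every closed connected surface has a smooth Riemannian metric for which some polygon and some point set have disconnected graphs of triangulations.*

As in [2], we use a hexagon whose three long diagonals are unavailable. The construction in [2, Lemma 3.1] needs great-circle arcs of length more than $\pi$ to become shortest paths, although the route along three sides of its hexagon has length less than $\pi$. We therefore use a different metric.

*Proof.* Take a topological simplicial triangulation $L$ of the surface. Draw a hexagon $H=p_1\dots p_6$ inside a face $q_1q_2q_3$. Join each $q_j$ to $p_{2j-1},p_{2j},p_{2j+1}$ by *spokes*, where $p_7=p_1$. Let $G$ be the union of the filled hexagon, the spokes and the edges of $L$.

Make $H$ a flat regular hexagon of side $1.1$. Give the spokes length $1$, and give the edges of $L$ equal lengths with sum $0.1$. Since $1.1\sqrt3<2$ and $2.1<2.2$, shortest paths in $G$ behave as follows.

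- **(a)** Each edge of $L$, each spoke, each side of $H$ and each short diagonal $p_ip_{i+2}$ is the unique shortest path between its ends.
- **(b)** A shortest path between any other two vertices meets $H$ at most in its ends.

Thicken $G$ using thin flat strips, small flat discs and a flat collar around $H$, and extend to a Riemannian metric $g$ on the surface. Thus $g$ is flat near $G$, and the arcs in (a) are straight. Choose a smooth function $\varphi\ge0$ with zero set $G$, and put $g_N=(1+N\varphi)g$.

A $g_N$-shortest path between two vertices has length at most their distance in $G$, for both $g_N$ and $g$. By Arzelà–Ascoli, any sequence of such paths with $N\to\infty$ has a uniformly convergent subsequence. The limit lies in $G$, since otherwise the $g_N$-lengths would be unbounded. By lower semicontinuity of length, it is a shortest path in $G$. So for large $N$, every $g_N$-shortest path between vertices is uniformly close to a path in (a) or (b).

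By flatness, an arc in (a) is strictly shorter for $g$ than any other nearby path with the same ends. The same is then true for $g_N$, so these arcs are segments.

A shortest path of type (b) can meet $H$ only near one of its own ends $p_i$. If it entered $H$ there, it would meet a side at $p_i$ a second time on leaving. That side is a segment, so the path would have to follow the whole side, which it does not.

Thus the only segments between vertices that enter the interior of $H$ are its six short diagonals. So $H$ has exactly two triangulations, with central triangles $p_1p_3p_5$ and $p_2p_4p_6$, and they are not related by a flip. The spokes and $L$ extend both to triangulations of the whole surface. No flip can remove a side of $H$, since the new edge would cross that side. The two extensions therefore lie in different components. ∎
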